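# A short proof of the existence of rotating patches for the 3D quasi-geostrophic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** García, Hmidi and Mateu proved that, for every $m\ge2$, a curve of $m$-fold rotating patches of the three-dimensional quasi-geostrophic equation bifurcates from each regular, equatorially symmetric body of revolution. We give a short, self-contained proof. The degeneracy at the poles is handled by one algebraic identity and one elementary kernel estimate. The proof also shows that the curve is real analytic and that equatorial symmetry is not needed.

## 1. The theorem

The equation is
$$\partial_t\omega+\nabla_h^\perp\psi\cdot\nabla_h\omega=0,\qquad \Delta\psi=\omega\quad\text{in }\mathbb R^3,\tag{1}$$
where the subscript $h$ denotes the horizontal part and $\nabla_h^\perp=(-\partial_2,\partial_1)$. We use the following hypotheses on a profile $r_0$.

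- **(H1)** $r_0\in C^2([0,\pi])$, $r_0(0)=r_0(\pi)=0$, and $r_0>0$ on $(0,\pi)$.
- **(H2)** $C^{-1}\sin\phi\le r_0(\phi)\le C\sin\phi$ for some $C>0$.
- **(H3)** $r_0(\pi-\phi)=r_0(\phi)$.

Let $Q=[0,\pi]\times\mathbb T$, and let $e_r(\theta),e_\theta(\theta),e_3$ be the cylindrical frame. For a perturbation $f$ on $Q$, put $r=r_0+f$ and
$$\Gamma(\phi,\theta)=r(\phi,\theta)\,e_r+\cos\phi\,e_3,\qquad \psi(x)=-\frac1{4\pi}\int_D\frac{dy}{|x-y|},$$
where $D$ is the body enclosed by $\Gamma$. The subscript $0$ refers to $f=0$. Let $\Pi$ be the operator that subtracts the mean in $\theta$. The equation to be solved is
$$\tilde F(\Omega,f):=\frac1{r_0}\,\Pi\Big[\psi\circ\Gamma-\frac\Omega2r^2\Big]=0 .\tag{2}$$
It says that the divergence-free field $\nabla_h^\perp(\psi-\frac\Omega2|x_h|^2)$ is tangent to the boundary of each horizontal section of $D$. Then $\omega(t,x)=\mathbf 1_D(e^{-i\Omega t}x_h,x_3)$ is a weak solution of (1).

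For $0<\alpha<1$, let $X_m^\alpha$ be the space of $f\in C^{1,\alpha}(Q)$ that vanish at $\phi=0,\pi$ and have the following *symmetries*:

- $f$ is even, $2\pi/m$-periodic and of mean zero in $\theta$;
- $f(\pi-\phi,\theta)=f(\phi,\theta)$. This condition is omitted when (H3) is not assumed.

A nonzero $f\in X_m^\alpha$ describes a body that is not axisymmetric.

The bifurcation values are defined as in [1]. For $n\ge1$ set
$$J=|\Gamma_0(\phi,0)-\Gamma_0(\varphi,\eta)|^2,\qquad G_n(\phi,\varphi)=\frac1{4\pi}\int_0^{2\pi}\frac{\cos n\eta}{\sqrt J}\,d\eta,$$
$$H_n(\phi,\varphi)=\frac{r_0(\varphi)\sin\varphi}{r_0(\phi)}\,G_n(\phi,\varphi),\qquad \nu(\phi)=\int_0^\pi H_1(\phi,\varphi)\,d\varphi,\qquad \kappa=\inf\nu .$$
The hypergeometric form of $H_n$ used in [1] is recovered after (10) below. For $\Omega<\kappa$, let $\lambda_n(\Omega)$ be the largest eigenvalue of
$$\mathcal K_n^\Omega h=\frac1{\nu-\Omega}\int_0^\pi H_n(\cdot,\varphi)h(\varphi)\,d\varphi\quad\text{on }L^2\big((\nu-\Omega)r_0^2\sin\varphi\,d\varphi\big).$$

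**Theorem.** *Let $m\ge2$ and $0<\alpha<1$. Assume (H1) and (H2), with or without (H3).*

*(a) There is exactly one $\Omega_m<\kappa$ with $\lambda_m(\Omega_m)=1$.*

*(b) There are $s_0>0$ and a real-analytic curve $(-s_0,s_0)\ni s\mapsto(\Omega(s),f(s))\in\mathbb R\times X_m^\alpha$ of solutions of (2) such that*
$$\Omega(0)=\Omega_m,\qquad f(0)=0,\qquad f'(0)\ne0,\qquad f(s)\neq0\ \text{ for } s\ne0 .$$

### Previous work and what is new

Under (H1)–(H3), and with a $C^1$ curve, this is the main theorem of García, Hmidi and Mateu [1, Theorems 1.1 and 6.1]. It is the three-dimensional analogue of Burbea's theorem [3]. Theirs is the only proof I know of. The sequel [2] extends the same method to doubly connected patches, and the recent expositions [4, 5] concern planar patches.

The proof in [1] has four long technical parts. They are replaced here as follows.

1. **Regularity of the functional** ([1, §5]). The velocity on the boundary, divided by the distance to the axis, is the integral of an algebraic expression in a Banach algebra of kernels. This gives analyticity without estimating any derivative with respect to $f$.
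2. **The Fredholm property** ([1, §4.5]). It follows from the same formula, with no further kernel estimate.
3. **The $C^{1,\alpha}$ regularity of $\nu$ and the computation of $\nu'(0)$** ([1, §4.2]). We need only that $\nu'$ vanishes at a minimum. This follows by writing $\nu$ as an integral over $S^4$ and differentiating under the integral sign.
4. **Regularity of the eigenfunctions** ([1, §4.4]). It follows from the Fredholm index.

Analyticity of the curve and the removal of (H3) are by-products.

Several ideas are kept from [1]: the formulation (2), the subtraction of the velocity on the axis, the positivity argument for $\lambda_n$, and the use of a test function concentrated at the minimum of $\nu$. No result of [1] is used. The last step is the argument of Crandall and Rabinowitz [6]. The passage to five dimensions is a classical device of axisymmetric potential theory [7, 8], and item 4 is in the spirit of Lax [9]. Analytic dependence of weakly singular operators on a surface is a familiar theme (see [10]), but here it is needed after division by the distance to the axis.

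### Tools

Besides elementary analysis and the spectral theorem for compact self-adjoint operators, we use two textbook facts.

- Call a bounded operator between Banach spaces *semi-Fredholm* if it has closed range and finite-dimensional kernel. This class is stable under compact perturbations, and the index, with values in $\mathbb Z\cup\{-\infty\}$, is locally constant on it [11, Ch. IV, §5].
- If the map in the implicit function theorem in Banach spaces is real analytic, then so is the implicit function [12, Ch. 4].

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$.

## 2. The function space and the geometry

The function $\rho=r_0/\sin\phi$ is positive on $[0,\pi]$ by (H2). It is $C^1$ there, because $r_0(\phi)/\phi=\int_0^1r_0'(t\phi)\,dt$, and similarly at $\pi$.

Our unknown is $w=r_0f$. Put
$$\mathcal Dw=\big(r_0^{-1}\partial_\phi w,\ r_0^{-2}\partial_\theta w\big).$$
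Let $Z$ be the space of $w\in C^1((0,\pi)\times\mathbb T)$ that have the symmetries above and satisfy $\mathcal Dw\in C^\alpha(Q)^2$. Its norm is $\|\mathcal Dw\|_{C^\alpha}$.

The function $g=w/r_0^2$ has mean zero in $\theta$, so
$$g(\phi,\theta)=\frac1{2\pi}\int_0^{2\pi}t\,(\mathcal Dw)_2(\phi,\theta+t)\,dt,\qquad\text{and hence}\qquad\|g\|_{C^\alpha}\lesssim\|w\|_Z .$$
Thus the norm of $Z$ dominates that of $C^1(Q)$, the space $Z$ is complete, and $\mathcal D$ is an isometry onto a closed subspace of $C^\alpha(Q)^2$. Moreover
$$f/r_0=g,\qquad \partial_\phi f=(\mathcal Dw)_1-r_0'g,\qquad \partial_\theta f/r_0=(\mathcal Dw)_2 .$$
Therefore $w\mapsto f$ is a bounded injection $Z\to X_m^\alpha$, and
$$r/r_0,\quad \partial_\phi r,\quad \partial_\theta r/r_0\quad\text{are continuous affine maps }Z\to C^\alpha(Q).\tag{3}$$
We write $\Gamma_w,\psi_w$ when the dependence on $w$ matters.

We regard $(\phi,\theta)$ and $(\varphi,\eta)$ as the spherical coordinates of points $p,q\in S^2$, and write $d\sigma(q)=\sin\varphi\,d\varphi\,d\eta$. By (3), which controls $\partial_\phi\Gamma$ and $\partial_\theta\Gamma/\sin\phi$, the map $w\mapsto\Gamma_w$ is continuous and affine into $\mathrm{Lip}(S^2)^3$.

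Two points at distances $a,b$ from the axis, with angles $\theta,\eta$ and heights $\cos\phi,\cos\varphi$, have squared distance
$$(a-b)^2+(\cos\phi-\cos\varphi)^2+4ab\sin^2\tfrac{\theta-\eta}2 .\tag{4}$$
The $C^1$ curve $(r_0,\cos)$ is injective on $[0,\pi]$, and its derivative does not vanish, by (H2). It is therefore bi-Lipschitz, and the same holds for $(\sin,\cos)$. So (4) gives
$$|\Gamma_0(p)-\Gamma_0(q)|^2\asymp|\phi-\varphi|^2+\sin\phi\sin\varphi\sin^2\tfrac{\theta-\eta}2\asymp|p-q|^2 .\tag{5}$$
For $w$ in a small ball $U\subset Z$ about $0$, it follows that $\Gamma_w$ is bi-Lipschitz and $r\ge r_0/2$. We shrink $U$ when necessary.

As the Newtonian potential of a bounded, compactly supported density, $\psi$ belongs to $C^1(\mathbb R^3)$. The divergence theorem gives, for all $x$,
$$\nabla\psi(x)=\frac1{4\pi}\int_{S^2}\frac{N(q)\,d\sigma(q)}{|x-\Gamma(q)|},\qquad N=\frac{\partial_\phi\Gamma\times\partial_\theta\Gamma}{\sin\phi}=re_r-\partial_\theta r\,e_\theta+\frac{r\,\partial_\phi r}{\sin\phi}\,e_3 .\tag{6}$$
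To justify this, apply the theorem on $D\cap\{|y_3|<1-\varepsilon\}$ to the kernel $(|x-y|^2+\varepsilon')^{-1/2}$. Then let $\varepsilon\to0$ and $\varepsilon'\to0$, in that order.

## 3. The velocity on the boundary

Let $p^*=p_3e_3$ be the projection of $p$ to the axis. For $p,p',q\in S^2$ write
$$\ell=|p-q|,\qquad \ell_*=|p^*-q|,\qquad \delta=|p-p'| .$$
In this section a prime means that $p$ is replaced by $p'$.

Let $\mathcal A$ be the space of real Borel functions $k(p,q)$, defined for $p\neq q$ and $q$ not a pole, for which
$$\|k\|=\sup|k|+\sup_{p\neq p',\,q}\ \frac\ell\delta\,|k-k'|<\infty .$$
It is a Banach algebra under pointwise multiplication. It contains the bounded Borel functions of $q$ alone, with their supremum norm.

**Lemma 1.**

*(i) If $k_0\in\mathcal A$, $\inf k_0>0$ and $\gamma\in\mathbb R$, then $k\mapsto k^\gamma$ is an analytic $\mathcal A$-valued map near $k_0$.*

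*(ii) For $0<\beta<1$, the operator $Tk(p)=\frac1{4\pi}\int_{S^2}k(p,q)\,\ell^{-1}\,d\sigma(q)$ is bounded from $\mathcal A$ to $C^\beta(S^2)$.*

*(iii) The map $u\mapsto(u(p)-u(q))/\ell$ is bounded from $\mathrm{Lip}(S^2)$ to $\mathcal A$. The three functions*
$$\frac{\sin\varphi}{\ell_*},\qquad\frac{p_3-q_3}{\ell_*},\qquad t:=\frac{\ell}{\ell+\ell_*}$$
*belong to $\mathcal A$.*

*Proof.* (i) Every power of $k_0$ lies in $\mathcal A$, since powers are Lipschitz on $[\inf k_0,\sup k_0]$. Now expand $(k_0+h)^\gamma=k_0^\gamma\sum_j\binom\gamma j(k_0^{-1}h)^j$.

(ii) Clearly $|Tk|\lesssim\|k\|$. Since $|\ell-\ell'|\le\delta\le\ell+\ell'$,
$$\Big|\frac k\ell-\frac{k'}{\ell'}\Big|\le\frac{|k-k'|}{\ell'}+\frac{|k|\,\delta}{\ell\ell'}\le\frac{\|k\|\,\delta}{\ell\ell'}\le2\|k\|\,\delta^\beta\big(\ell^{-1-\beta}+\ell'^{\,-1-\beta}\big).$$
The integral of the last bracket over $S^2$ is a finite constant.

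(iii) Take $\|u\|_{\rm Lip}\le1$. Each of the four functions is a quotient $A/B$ bounded by $1$, so only the case $\delta\le\ell$ needs attention. In view of
$$\frac AB-\frac{A'}{B'}=\frac{A-A'}B+\frac{A'}{B'}\,\frac{B'-B}B,$$
it suffices to show that $|A-A'|+|B-B'|\lesssim B\delta/\ell$. This is clear for the first function. For the others, since $|\ell_*-\ell_*'|\le|p_3-p_3'|$, it suffices to show that $|p_3-p_3'|\lesssim\ell_*\delta/\ell$.

We have $\sin\varphi\le\ell_*$, and therefore
$$\ell^2=2q\cdot(q-p^*)-2q\cdot(p-p^*)\le2\ell_*+2\sin\varphi\le4\ell_* .$$
Using $|\phi-\phi'|\lesssim\delta\le\ell\le2$ and $\sin\phi\le\sin\varphi+\ell$, we obtain
$$|p_3-p_3'|=|\cos\phi-\cos\phi'|\lesssim\delta(\sin\phi+\delta)\le\delta(\sin\varphi+2\ell)\le10\,\ell_*\delta/\ell .\qquad\square$$

Define functions $\mu,\tau,\zeta$ of $(\phi,\theta)$ by
$$(\nabla\psi)\circ\Gamma=r\mu\,e_r+r\tau\,e_\theta+\zeta\,e_3 .$$
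At $w=0$, formula (6) gives $\mu=\nu$ and $\tau=0$.

**Proposition 2.** *For each $\beta\in(0,1)$, the maps $w\mapsto\mu,\tau,\zeta$ are analytic from $U$ to $C^\beta(Q)$. In particular $\nu\in C^\beta([0,\pi])$.*

*Proof.* Consider the vector-valued kernels
$$\xi=\frac{\Gamma(p)-\Gamma(q)}{\ell},\qquad \xi_*=\frac{p^*-\Gamma(q)}{\ell_*},\qquad \frac{N_h(q)}{\ell_*}.$$
By (3), the functions $\Gamma_h(q)/\sin\varphi$ and $N_h(q)/\sin\varphi$ are continuous and affine in $w$ for the supremum norm. By Lemma 1(iii), all three kernels are therefore continuous affine maps $Z\to\mathcal A^3$. At $w=0$ we have $|\xi|\asymp1$ by (5) and $|\xi_*|\asymp1$ by (H2). By Lemma 1(i), the lengths $|\xi|$ and $|\xi_*|$ are analytic maps $U\to\mathcal A$.

The component $N_3=\rho\,(r/r_0)\,\partial_\phi r$ is a continuous quadratic polynomial in $w$. Hence $\zeta=T[N_3(q)/|\xi|]$ is analytic into $C^\beta(S^2)$.

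The potential $\psi$ is invariant under the rotation by $2\pi/m$, and $m\ge2$, so $\nabla_h\psi(p^*)=0$. We subtract this zero from $\nabla_h\psi(\Gamma(p))$, using (6) for both. Apply the identity
$$\frac1{|a|}-\frac1{|b|}=-\frac{(a+b)\cdot(a-b)}{|a|\,|b|\,(|a|+|b|)}$$
to $a=\ell\xi$ and $b=\ell_*\xi_*$, for which $a-b=r(p)\,e_r(\theta)$. The result is
$$\nabla_h\psi(\Gamma(p))=r(p)\,M(p)\,e_r(\theta),\qquad M=-T\left[\frac{N_h(q)}{\ell_*}\otimes\frac{t\xi+(1-t)\xi_*}{|\xi|\,|\xi_*|\,\big(t|\xi|+(1-t)|\xi_*|\big)}\right].\tag{7}$$
Since $0\le t\le1$, the last denominator is bounded below. By Lemma 1, the entries of the matrix $M$ are analytic maps $U\to C^\beta(S^2)$.

Finally, $\mu=e_r\cdot Me_r$ and $\tau=e_\theta\cdot Me_r$. The vectors $e_r,e_\theta$ are smooth on $Q$, and $C^\beta(S^2)$ embeds in $C^\beta(Q)$ because $(\phi,\theta)\mapsto p$ is Lipschitz. $\square$

## 4. The functional and its linearization

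Put
$$F(\Omega,w)=\Pi\Big[\psi_w\circ\Gamma_w-\frac\Omega2r^2\Big]=r_0\tilde F(\Omega,w/r_0),\qquad Sw(p)=\frac1{4\pi}\int_{S^2}\frac{w(q)\,d\sigma(q)}{|\Gamma_0(p)-\Gamma_0(q)|}.$$

**Proposition 3.**

*(i) $F:\mathbb R\times U\to Z$ is analytic, and $F(\Omega,0)=0$.*

*(ii) The linearization is $L_\Omega:=\partial_wF(\Omega,0)=\nu-\Omega-S$.*

*(iii) For $\Omega<\kappa$, the operator $L_\Omega:Z\to Z$ is Fredholm of index zero.*

*Proof.* (i) The potential has the rotation and reflection symmetries of $D$. So $F(\Omega,w)$ has the required symmetries, and $F(\Omega,0)=0$. By the chain rule,
$$\mathcal DF=\Pi\Big[(\mu-\Omega)\,\mathcal D\big(\tfrac12r^2\big)+\Big(-\frac\zeta\rho,\ \tau\,\frac{r^2}{r_0^2}\Big)\Big],\qquad \mathcal D\big(\tfrac12r^2\big)=\frac r{r_0}\Big(\partial_\phi r,\ \frac{\partial_\theta r}{r_0}\Big).\tag{8}$$
By (3) and Proposition 2, every factor is analytic with values in the algebra $C^\alpha(Q)$. Since $\mathcal D$ is an isometry onto a closed subspace, $F$ is analytic into $Z$.

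(ii) By (i), it suffices to compute the directional derivative at a fixed point $p$ that is not a pole. Integration in cylindrical coordinates gives, for small $s$,
$$\psi_{sw}(\Gamma_{sw}(p))=\psi_0(\Gamma_{sw}(p))-\frac s{4\pi}\int_0^1\!\!\int_{S^2}\frac{(w+\vartheta sf^2)(q)}{|\Gamma_{sw}(p)-\Gamma_{\vartheta sw}(q)|}\,d\sigma(q)\,d\vartheta .$$
The first term on the right has derivative $r_0\nu f=\nu w$ at $s=0$.

By (4) and $r\ge r_0/2$, the square of the denominator is at least
$$(\cos\phi-\cos\varphi)^2+r_0(\phi)r_0(\varphi)\sin^2\tfrac{\theta-\eta}2\ \ge\ c_p|p-q|^2,\qquad c_p>0 .$$
The last inequality holds for $q$ near $p$ because $\sin\phi>0$, and elsewhere by compactness. By dominated convergence, the second term has derivative $-Sw(p)$.

The derivative of $\frac12r^2$ is $w$. Finally, $\Pi$ commutes with $\nu$ and $S$, and $\Pi w=w$.

(iii) Differentiate (8) at $w=0$, where $\mu=\nu$ and $\tau=0$. Denoting derivatives in the direction $w$ by dots, we get
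$$\mathcal DL_\Omega w=(\nu-\Omega)\,\mathcal Dw+\Pi\big(r_0'\dot\mu-\dot\zeta/\rho,\ \dot\tau\big).\tag{9}$$
Take $\beta\in(\alpha,1)$. By Proposition 2, the last term is a bounded operator $Z\to C^\beta(Q)^2$, hence a compact operator into $C^\alpha(Q)^2$. For $\Omega<\kappa$, the operator $(\nu-\Omega)\mathcal D$ is bounded below, because $(\nu-\Omega)^{-1}\in C^\alpha$.

Thus $\mathcal DL_\Omega$ is semi-Fredholm, and so is $L_\Omega$. The index of $L_\Omega$ is therefore constant on $(-\infty,\kappa)$. It is zero, because $L_\Omega=L_0-\Omega$ is invertible for $\Omega<-\|L_0\|$. $\square$

## 5. The eigenvalue

### Fourier modes

Let $\phi\ne\varphi$ lie in $(0,\pi)$, and put
$$R=(r_0(\phi)+r_0(\varphi))^2+(\cos\phi-\cos\varphi)^2,\qquad x=4r_0(\phi)r_0(\varphi)/R\in(0,1).$$
Then $J=R\,(1-x\cos^2\frac\eta2)$. Expand $J^{-1/2}$ by the binomial series and use $\int_0^{2\pi}\cos n\eta\,\cos^{2j}\frac\eta2\,d\eta=2\pi\,4^{-j}\binom{2j}{j+n}$. With $(a)_j$ the rising factorial, this gives
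$$G_n=\frac1{2\sqrt R}\sum_{j\ge n}\frac{(\frac12)_j^2}{(j+n)!\,(j-n)!}\,x^j .\tag{10}$$
The sum equals $\frac{(1/2)_n^2}{(2n)!}\,x^n\,{}_2F_1(n+\frac12,n+\frac12;2n+1;x)$, so $H_n$ is exactly the kernel of [1]. We read off from (10) that
$$G_n>G_{n+1}>0,\qquad G_n\ge c_n\,x^nR^{-1/2}\quad\text{with }c_n>0.\tag{11}$$

Let $\mathcal H=L^2((0,\pi),\sin\phi\,d\phi)$, with inner product $\langle\cdot,\cdot\rangle$. By (5) and Schur's test, $S$ is bounded and symmetric on $L^2(S^2)$. It acts on Fourier modes by
$$S\big(h(\phi)\cos n\theta\big)=(S_nh)(\phi)\cos n\theta,\qquad S_nh=\int_0^\pi G_n(\cdot,\varphi)\,h(\varphi)\sin\varphi\,d\varphi .$$
By (5), $J\gtrsim|\phi-\varphi|^{1/2}\big(\sin\phi\sin\varphi\sin^2\frac\eta2\big)^{3/4}$. Hence $G_n^2\sin\phi\sin\varphi\lesssim|\phi-\varphi|^{-1/2}$, and $S_n$ is a symmetric Hilbert–Schmidt operator on $\mathcal H$.

Multiplication by $r_0$ conjugates $\mathcal K_n^\Omega$ to $(\nu-\Omega)^{-1}S_n$. This operator is compact and self-adjoint for the inner product $\langle(\nu-\Omega)\,\cdot,\cdot\rangle$. Consequently
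$$\lambda_n(\Omega)=\max_{h\in\mathcal H\setminus\{0\}}\frac{\langle S_nh,h\rangle}{\langle(\nu-\Omega)h,h\rangle}>0,\tag{12}$$
and the maximizers are the corresponding eigenfunctions.

A maximizer $h$ cannot change sign, since $G_n>0$ and $|h|$ would give a larger quotient. The eigenvalue equation then shows that $h\neq0$ almost everywhere. Two such functions cannot be orthogonal, so **$\lambda_n(\Omega)$ is simple and has a positive eigenfunction.**

Use these positive eigenfunctions as test functions in (12). Together with (11) and $\nu\ge\kappa$, this gives, for $\Omega<\Omega'<\kappa$,
$$\lambda_{n+1}(\Omega)<\lambda_n(\Omega)<\lambda_n(\Omega')\le\frac{\kappa-\Omega}{\kappa-\Omega'}\,\lambda_n(\Omega).\tag{13}$$
So $\lambda_n$ is continuous and strictly increasing. Also $\lambda_n(\Omega)\le\|S_n\|/(\kappa-\Omega)\to0$ as $\Omega\to-\infty$. To prove (a), it remains to show that $\lambda_m$ exceeds $1$ somewhere.

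### The minimum of $\nu$

**Lemma 4.** *The even $2\pi$-periodic extension of $\nu$ is $C^1$ on $\mathbb R$. In particular, if $\phi_0\in[0,\pi]$ and $\nu(\phi_0)=\kappa$, then $\nu(\phi)-\kappa=o(|\phi-\phi_0|)$.*

*Proof.* Since $\partial_\eta J=2r_0(\phi)r_0(\varphi)\sin\eta$, an integration by parts in the definition of $G_1$ gives
$$\nu(\phi)=\frac1{2\pi}\int_0^\pi\!\!\int_0^\pi\frac{\rho(\varphi)^2}{J^{3/2}}\,\sin^3\varphi\,\sin^2\eta\,d\eta\,d\varphi .$$
We read this as an integral over $S^4$. Write $y=(\sin\varphi\;u,\cos\varphi)\in S^4$ with $u\in S^3$, and set
$$Y(y)=(r_0(\varphi)\,u,\cos\varphi),\qquad\rho(y)=\rho(\varphi).$$
The map $Y$ is bi-Lipschitz, by (5) with $\theta-\eta$ replaced by the angle between two points of $S^3$.

Let $o=(0,0,0,0,1)$, and let $O_\phi$ be the rotation of the $(y_1,y_5)$-plane with $O_\phi o=(\sin\phi,0,0,0,\cos\phi)$. If $u_1=\cos\eta$, then $J=|Y(O_\phi o)-Y(y)|^2$. On functions of $(\varphi,\eta)$, the volume element of $S^4$ is $4\pi\sin^3\varphi\sin^2\eta\,d\eta\,d\varphi$. After the substitution $y\to O_\phi y$ we obtain
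$$\nu(\phi)=\frac1{8\pi^2}\int_{S^4}\frac{\rho(O_\phi y)^2\,dy}{|Y(O_\phi o)-Y(O_\phi y)|^3}.\tag{14}$$
The right side is defined for all real $\phi$, and it is even and $2\pi$-periodic. Its singularity is at $y=o$ for every $\phi$.

Along the rotation, $\varphi$ changes at the rate $u_1$. So $\frac d{d\phi}Y(O_\phi y)=V(O_\phi y)$, where
$$V(y)=\big(\chi(\varphi)\,u_1u+\rho(\varphi)\,y_5\,(1,0,0,0),\ -y_1\big),\qquad \chi=\rho'\sin\varphi=r_0'-\rho\cos\varphi .$$
Here $\rho,\chi\in C^1([0,\pi])$, $|\chi|\lesssim\sin\varphi$ and $|\nabla u|\lesssim1/\sin\varphi$. Thus $V$ is continuous on $S^4$ and has bounded gradient away from the poles, so it is Lipschitz. It follows that
$$\Big|\frac d{d\phi}\big(Y(O_\phi o)-Y(O_\phi y)\big)\Big|\lesssim|o-y|\asymp|Y(O_\phi o)-Y(O_\phi y)| .$$
For $y$ outside the $(y_1,y_5)$-plane, the integrand of (14) is therefore $C^1$ in $\phi$, with derivative bounded by $C|o-y|^{-3}$. This bound is integrable on $S^4$, so we may differentiate under the integral sign. The last assertion holds because $\phi_0$ minimizes the extension over $\mathbb R$. $\square$

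### Proof of part (a)

Choose $\phi_0\in[0,\pi]$ with $\nu(\phi_0)=\kappa$. For small $\varepsilon>0$, let $I\subset(0,\pi)$ be one of the two intervals $\phi_0\pm[\varepsilon,2\varepsilon]$. Put $h=\mathbf 1_I$ and $b=\sin\phi_0+\varepsilon$.

On $I$ we have $r_0\asymp\sin\phi\asymp b$. On $I\times I$ we therefore have $R\asymp b^2$ and $x\asymp1$, so $G_m\gtrsim1/b$ by (11). With Lemma 4, this gives
$$\langle S_mh,h\rangle\gtrsim b\,\varepsilon^2,\qquad\langle(\nu-\kappa)h,h\rangle=o(b\,\varepsilon^2)\qquad(\varepsilon\to0).$$
Fix $\varepsilon$ so small that the first quantity exceeds the second. By (12), $\lambda_m(\Omega)>1$ for $\Omega$ close to $\kappa$. Since $\lambda_m$ is continuous, strictly increasing and tends to $0$ at $-\infty$, part (a) follows. $\square$

## 6. Proof of part (b)

Let $L=L_{\Omega_m}$, and let $h_*>0$ be a maximizer in (12) for $\lambda_m(\Omega_m)=1$. Put $w_*=h_*(\phi)\cos m\theta$. So far we know only that $w_*\in L^2(S^2)$ and $(\nu-\Omega_m-S)w_*=0$.

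**The kernel is contained in $\mathbb Rw_*$.** Let $w\in Z$ satisfy $Lw=0$. Its cosine coefficients $w_n\in\mathcal H$, for $n=m,2m,\dots$, satisfy $S_nw_n=(\nu-\Omega_m)w_n$. For $n>m$ we have $\lambda_n(\Omega_m)<1$ by (13), so $w_n=0$. By simplicity, $w_m\in\mathbb Rh_*$.

**The function $w_*$ belongs to $Z$.** Consider the continuous functional $\Lambda(w)=\int_{S^2}ww_*\,d\sigma$ on $Z$. It vanishes on the range of $L$, because $S$ is symmetric. It does not vanish on $r_0^2\cos m\theta\in Z$, because $h_*>0$. So $L$ is not surjective. Since its index is zero, it is not injective either. Hence $w_*\in Z$, and
$$\ker L=\mathbb Rw_*,\qquad L(Z)=\ker\Lambda=:Z_0 .$$
Since $\Lambda(w_*)>0$, we have $Z=\mathbb Rw_*\oplus Z_0$, and $L$ is an isomorphism of $Z_0$ onto itself.

**The curve.** For $(s,\Omega,v)\in\mathbb R\times\mathbb R\times Z_0$ near $(0,\Omega_m,0)$, set
$$\Phi(s,\Omega,v)=s^{-1}F\big(\Omega,s(w_*+v)\big).$$
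Since $F$ is analytic and $F(\Omega,0)=0$, the map $\Phi$ extends analytically to $s=0$, with $\Phi(0,\Omega,v)=L_\Omega(w_*+v)$. It vanishes at $(0,\Omega_m,0)$. Its derivative there with respect to $(\Omega,v)$ is
$$(\dot\Omega,\dot v)\mapsto-\dot\Omega\,w_*+L\dot v,$$
which is an isomorphism $\mathbb R\times Z_0\to Z$.

The implicit function theorem gives analytic functions $\Omega(s)$ and $v(s)$ with $\Omega(0)=\Omega_m$, $v(0)=0$ and $\Phi(s,\Omega(s),v(s))=0$. Put
$$f(s)=s\,\big(w_*+v(s)\big)/r_0 .$$
By Section 2 this is an analytic curve in $X_m^\alpha$, and $\tilde F(\Omega(s),f(s))=0$. We have $f(0)=0$ and $f'(0)=w_*/r_0\ne0$. Finally, $f(s)\neq0$ for $s\neq0$, because $\Lambda(w_*+v(s))=\Lambda(w_*)>0$. $\blacksquare$
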